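\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\muz}{\mu^*}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{\bf Sharp Bounds on Random Walk Eigenvalues\\ via Shifted Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lyons and Oveis Gharan proved that the $k$th largest eigenvalue of random walk on a
connected simple graph with $n$ vertices is at most $1-\Omega(k^3/n^3)$ for all $k\ge2$.
Their proof packs disjoint balls into the spectral embedding of the graph and estimates
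the energy of each ball.

We give a one-page proof that uses no such geometry. If a suitable constant is added to
all the degrees, then a function of small energy has only a small share of its weighted
norm at any one vertex, and the theorem follows by counting dimensions. The constant in
the eigenvalue bound improves from $1/4000$ to $1/27$, and the bounds on the spectral
measure and the average return probability improve with it.
\end{abstract}

\section{Introduction}

A random walk forgets its starting point slowly when its transition matrix has
eigenvalues close to $1$. How many such eigenvalues can a connected graph have? Lyons and
Oveis Gharan \cite{LOG} answered this up to a constant factor: apart from $1$ itself, a
simple graph on $n$ vertices has $O(n\delta^{1/3})$ eigenvalues within $\delta$ of $1$,
whatever its degrees. From this they obtained a universal bound on average return
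probabilities and a local algorithm for estimating the number of spanning trees.

There is a standard way to bound the dimension of a space of functions on $n$ points. If
no function in the space has more than a fraction $\epsilon$ of its squared norm at a
single point, then the dimension is at most $\epsilon n$. The natural norm for random
walk weights each vertex by its degree, and in that norm the method fails, because a
function of very small energy can have a constant fraction of its squared norm at one
vertex (Example~\ref{ex:stars}).

We observe that the method succeeds once each degree $d(x)$ is replaced by $d(x)+s$,
where $s=\delta^{-1/3}$. A function $f$ then has mass $d(x)f(x)^2+sf(x)^2$ at $x$. We
bound the first term by summing over the neighbors of $x$, and the second by summing
along a path from $x$. Nothing else about the graph is needed.

\subsection{Results}

Throughout, $G=(V,E)$ is a finite, unweighted, simple, connected graph with $n\ge2$
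vertices. Let $P$ be the transition matrix of simple random walk on $G$, and let
$0=\lambda_1<\lambda_2\le\dots\le\lambda_n\le2$ be the eigenvalues of $\cL:=I-P$. Put
\[
\muz(\delta):=\frac1n\,\bigl|\{k\ge2:\lambda_k\le\delta\}\bigr|\,.
\]
We write $p_t(x,y)$ for the $t$-step transition probabilities of the \emph{lazy} walk,
whose matrix is $(I+P)/2$.

\begin{theorem}\label{thm:intro}
For all $\delta>0$ and $2\le k\le n$,
\[
\muz(\delta)\le 3\,\delta^{1/3}
\qquad\text{and}\qquad
\lambda_k\ge\frac{(k-1)^3}{27\,n^3}\,.
\]
Consequently, for all integers $t\ge1$,
\[
\frac{\sum_{x\in V}p_t(x,x)-1}{n}<\frac{4}{t^{1/3}}\,.
\]
\end{theorem}

This contains \cite[Theorem 5.1]{LOG}, which has $4000$ in place of $27$. It also
contains the main theorem of that paper, \cite[Theorem 1.1]{LOG}, which is phrased for
the Laplacian $\cL/2$ of the lazy walk. Indeed, as $2\cdot27<4^3$, our first two bounds
give
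\[
\muz(2\delta)<4\,\delta^{1/3}
\qquad\text{and}\qquad
\frac{\lambda_k}2>\frac{(k-1)^3}{(4n)^3}\,.
\]
Thus the three constants $20$, $20$ and $13$ in that theorem can all be replaced by $4$.
The orders of magnitude are optimal, as shown in \cite{LOG} and recalled in
Example~\ref{ex:sharp}.

\subsection{Related Works}

The case $k=2$ goes back to Landau and Odlyzko \cite{LO81}. Aksoy, Chung, Tait and Tobin
\cite{ACTT} later showed that the minimum of $\lambda_2$ is $(54+o(1))/n^3$, which is
better than our constant in that case. Friedman \cite{Fri96} minimized each eigenvalue of
the combinatorial Laplacian; for $\cL$, his result yields only
$\lambda_k=\Omega(k^2/n^3)$.

The only earlier proof of the cubic bound that we know is that of \cite{LOG}, where it
answered a question from \cite{Lyo05}. That proof embeds $G$ in Hilbert space by a
spectral projection and uses isotropy to bound the spectral mass of a ball. It then
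selects balls greedily, shrinks them to make them disjoint, bounds the energy of each in
terms of its cardinality, and combines these bounds by convexity. See \cite{OG15} for a
survey of spectral embedding, and \cite{Wei} for an adaptation to eigenvalues of $P$ near
$-1$.

The ingredients of our proof have precedents. Paths and stars are the two sources of
energy in \cite[Lemma 5.3]{LOG}, where one or the other is chosen for each ball. Our path
estimate is a discrete version of the classical inequality
$f(0)^2\le2\norm{f}_2\norm{f'}_2$ on a half-line. The passage from pointwise bounds to a
bound on dimension is familiar in spectral geometry (see Li \cite{Li80}), and is a close
relative of the Birman--Schwinger trace bound. On graphs, it is used in
\cite[Proposition 4.2]{LOG} and by Hua, Keller, Schwarz and Wirth \cite[Section 2]{HKSW}
to obtain bounds that are linear in $k$. Our contribution is the shift of the degrees,
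which makes this direct count give the cubic bound and removes the need for balls.

\subsection{Structure of the Paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:avg} proves
Theorem~\ref{thm:intro}, using only the spectral theorem for symmetric matrices, and
closes with two examples. Section~\ref{sec:open} asks about the best constant.

\section{Graph Notation and the Laplacian}\label{sec:prelim}

Let $d(x)$ be the degree of $x$. For $f\colon V\to\R$, define
\[
\norm f^2:=\sum_{x\in V}f(x)^2\,,\qquad
\norm f_d^2:=\sum_{x\in V}d(x)f(x)^2\,,\qquad
\cE(f):=\sum_{\{x,y\}\in E}\bigl(f(x)-f(y)\bigr)^2\,.
\]
We call $\cE(f)$ the \emph{energy} of $f$. The operator $\cL$ is self-adjoint for the
inner product $\langle\cdot,\cdot\rangle_d$ associated with $\norm\cdot_d$, and
$\langle f,\cL f\rangle_d=\cE(f)$. Let $H_k$ be the span of orthogonal eigenfunctions for
$\lambda_1,\dots,\lambda_k$. Then $\dim H_k=k$, and expansion in these eigenfunctions
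gives
\begin{equation}\label{eq:rayleigh}
\cE(f)\le\lambda_k\norm f_d^2\qquad\text{for all }f\in H_k\,.
\end{equation}

\section{Bounds on Average Spectral Measure}\label{sec:avg}

The first two assertions of Theorem~\ref{thm:intro} come from the following inequality.

\begin{theorem}\label{thm:main}
For $1\le k\le n$, we have $k\le1+3n\lambda_k^{1/3}$. Hence
$\muz(\delta)\le3\,\delta^{1/3}$ for all $\delta>0$.
\end{theorem}

We begin with two bounds on the value of an arbitrary function at a vertex. The first
holds because $G$ is simple, and the second because $G$ is connected.

\begin{lemma}\label{lem:point}
Let $s\ge1$ and $f\colon V\to\R$, and put $Q:=s^2\cE(f)+\norm f^2$. Every vertex $x$
satisfies
\begin{enumerate}[\rm i)]
\item $d(x)f(x)^2\le2Q$,
\item $sf(x)^2\le Q+s\norm f^2/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sum the inequality $f(x)^2\le2\bigl(f(x)-f(y)\bigr)^2+2f(y)^2$ over the $d(x)$ distinct
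neighbors $y$ of $x$. This gives $d(x)f(x)^2\le2\cE(f)+2\norm f^2\le2Q$, which is (i).

For (ii), choose a vertex $z$ with $f(z)^2\le\norm f^2/n$ and a simple path
$x=x_0,x_1,\dots,x_\ell=z$, where $\ell\ge0$. All real numbers $a,b$ satisfy
\[
s(a^2-b^2)\le2sa(a-b)\le s^2(a-b)^2+a^2\,.
\]
Take $a=f(x_i)$ and $b=f(x_{i+1})$, and sum over $0\le i<\ell$. The left-hand side
telescopes to $sf(x)^2-sf(z)^2$. The right-hand side sums to at most $Q$, since the path
repeats no edge or vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality is trivial if $k=1$ or $\lambda_k>1$, so assume that $0<\lambda_k\le1$.
Put $s:=\lambda_k^{-1/3}\ge1$, and give $H_k$ the inner product
\[
\langle f,g\rangle_*:=\sum_{x\in V}\bigl(d(x)+s\bigr)f(x)g(x)\,.
\]
Let $f\in H_k$ be a unit vector, that is, $\norm f_d^2+s\norm f^2=1$. Then
$s\norm f^2\le1$, and by \eqref{eq:rayleigh},
\[
Q=s^2\cE(f)+\norm f^2\le\frac{\norm f_d^2}s+\norm f^2=\frac1s\,.
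\]
Adding the two parts of Lemma~\ref{lem:point}, we obtain
\begin{equation}\label{eq:flat}
\bigl(d(x)+s\bigr)f(x)^2\le\frac3s+\frac1n\qquad\text{for all }x\in V\,.
\end{equation}

Now let $h_1,\dots,h_k$ be a basis of $H_k$ that is orthonormal for
$\langle\cdot,\cdot\rangle_*$. Given $x$, choose a unit vector $c\in\R^k$ of which
$\bigl(h_1(x),\dots,h_k(x)\bigr)$ is a multiple. Then $f:=\sum_jc_jh_j$ is a unit vector
of $H_k$ with $f(x)^2=\sum_jh_j(x)^2$. Applying \eqref{eq:flat} to this $f$ and summing
over $x$ yields
\[
k=\sum_{j=1}^k\langle h_j,h_j\rangle_*
=\sum_{x\in V}\bigl(d(x)+s\bigr)\sum_{j=1}^kh_j(x)^2
\le\frac{3n}s+1=1+3n\lambda_k^{1/3}\,.
\]
Finally, if $k$ is the largest index with $\lambda_k\le\delta$, then
$\muz(\delta)=(k-1)/n\le3\,\delta^{1/3}$.
\end{proof}

The remaining assertion of Theorem~\ref{thm:intro} follows by summing over the spectrum.

\begin{corollary}\label{cor:return}
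For all integers $t\ge1$, we have $\sum_{x\in V}p_t(x,x)-1<4n/t^{1/3}$.
\end{corollary}

\begin{proof}
The eigenvalues of the lazy walk are $1-\lambda_k/2$. They satisfy
$0\le1-\lambda_k/2\le e^{-\lambda_k/2}$, and $\lambda_k/2\ge(k-1)^3/(54n^3)$ by
Theorem~\ref{thm:main}. Taking the trace of the $t$-step transition matrix, we get
\begin{align*}
\sum_{x\in V}p_t(x,x)-1=\sum_{k=2}^n\Bigl(1-\frac{\lambda_k}2\Bigr)^t
&\le\sum_{j\ge1}e^{-tj^3/(54n^3)}\\
&\le\int_0^\infty e^{-tu^3/(54n^3)}\,du
=n\Bigl(\frac{54}t\Bigr)^{1/3}\,\Gamma(4/3)\,.
\end{align*}
This is less than $4n/t^{1/3}$, because $54<4^3$ and $\Gamma(4/3)<1$.
\end{proof}

The proof of Theorem~\ref{thm:intro} is complete. Our first example shows what the shift
accomplishes.

\begin{example}\label{ex:stars}
Join the centers of two stars, each with $m$ leaves, by an edge. Let $f$ be $1$ on one
star and $-1$ on the other. Then $\cE(f)/\norm f_d^2=4/(4m+2)<1/m$, and yet each center
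carries more than a quarter of $\norm f_d^2$. If all degrees are increased by
$s=m^{1/3}$, then the leaves gain weight, and the share of a center drops to
\[
\frac{m+1+s}{4m+2+(2m+2)s}<\frac1s\,.
\]
\end{example}

The second example shows that all three bounds are sharp up to constant factors. It is a
variant of the cycle of cliques used for this purpose in \cite[Section 5]{LOG}.

\begin{example}\label{ex:sharp}
Let $k\ge2$ and $n>3k$, and put $m:=\lfloor(n-1)/(3k)\rfloor$. Take $k$ cliques of size
$2m+1$, and join each to a common vertex $o$ by its own path of $m$ edges. This uses
$3km+1$ vertices; attach any others to $o$ as leaves. Let $f_i$ equal $1$ on the $i$th
clique, decrease linearly to $0$ along the path to $o$, and vanish elsewhere. Then
$\cE(f_i)=1/m$ and $\norm{f_i}_d^2>4m^2$. The supports of the $f_i$ are disjoint and no
edge joins two of them, so the min-max principle gives
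\begin{equation}\label{eq:upper}
\lambda_k<\frac1{4m^3}\le\frac{54\,k^3}{n^3}\,,
\end{equation}
where we used $n\le3k(m+1)\le6km$. When $n\le3k$, every graph has
$\lambda_k\le2\le54k^3/n^3$. Thus the eigenvalue bound is sharp for each $k$ and $n$.

If $n=3km+1$, then \eqref{eq:upper} gives
$\muz\bigl(1/(4m^3)\bigr)\ge(k-1)/n\ge1/(7m)$, so the bound on $\muz$ is sharp as well.
If moreover $m=\lceil t^{1/3}\rceil$, then
$(1-\lambda_j/2)^t\ge\bigl(1-1/(8t)\bigr)^t\ge7/8$ for $2\le j\le k$, whence
\[
\frac{\sum_{x\in V}p_t(x,x)-1}n\ge\frac1{8m}\ge\frac1{16\,t^{1/3}}\,.
\]
\end{example}

\section{Open Questions}\label{sec:open}

The first inequality in \eqref{eq:upper} shows that
$\min_G\lambda_k\le\bigl(27/4+o(1)\bigr)k^3/n^3$ as $n/k\to\infty$. For $k=2$, this is
the true asymptotic value by \cite{ACTT}. Is it also the true value for every fixed
$k\ge3$? If so, can this be proved by a dimension count with a better choice of vertex
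weights?

\end{document}
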